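\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Quantization on Bedford-McMullen carpets]{A short proof of the quantization asymptotics for self-affine measures on Bedford-McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the $N$th quantization error of order $r\geq0$ of a self-affine measure on a Bedford-McMullen carpet is comparable to $N^{-1/s_r}$, where $s_r$ is the exponent found by Kesseb\"ohmer and Zhu. This contains their theorem on the quantization dimension and the quantization coefficients. The same three lemmas serve for $r>0$ and for $r=0$, and no separation condition or condition on the rows is needed.
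\end{abstract}

\maketitle

\section{Introduction and statement of results}

Quantization theory, which grew out of signal compression, asks how well a probability measure can be represented by a given number of points. Its foundations are laid out in \cite{GL:00} and, for the geometric mean error, in \cite{GL:04}.

Let $d$ be the metric of a norm on $\mathbb{R}^2$ and let $\nu$ be a compactly supported Borel probability measure. Its \emph{$N$th quantization error of order $r$} is
\[
e_{N,r}(\nu):=\begin{cases}
\inf_{\alpha}\big(\int d(x,\alpha)^r\,d\nu(x)\big)^{1/r}, & r>0,\\[2pt]
\inf_{\alpha}\exp\int\log d(x,\alpha)\,d\nu(x), & r=0,
\end{cases}
\]
where $\alpha$ ranges over the non-empty subsets of $\mathbb{R}^2$ with at most $N$ points. The \emph{quantization dimension}, when the limit exists, is
\[
D_r(\nu):=\lim_{N\to\infty}\frac{\log N}{-\log e_{N,r}(\nu)}.
\]
Finer information is carried by the \emph{lower} and \emph{upper quantization coefficients}
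\[
\underline{Q}_r^s(\nu):=\liminf_{N\to\infty}N^{1/s}e_{N,r}(\nu),\qquad
\overline{Q}_r^s(\nu):=\limsup_{N\to\infty}N^{1/s}e_{N,r}(\nu).
\]

Take integers $2\leq m\leq n$, a set $G\subset\{0,\ldots,n-1\}\times\{0,\ldots,m-1\}$ with at least two elements, and a probability vector $(p_{ij})_{(i,j)\in G}$ with positive entries. The associated \emph{self-affine measure} is the unique Borel probability measure $\mu$ with
\begin{equation}\label{selfaffine}
\mu=\sum_{(i,j)\in G}p_{ij}\,\mu\circ f_{ij}^{-1},\qquad
f_{ij}(x,y):=\Big(\frac{x+i}{n},\frac{y+j}{m}\Big);
\end{equation}
see \cite{Hut:81}. Its support is a \emph{Bedford-McMullen carpet} \cite{Bed:84,Mc:84}. Let $G_y$ be the projection of $G$ to the second coordinate, and put
\[
\theta:=\frac{\log m}{\log n},\qquad q_j:=\sum_{i:(i,j)\in G}p_{ij}\quad(j\in G_y).
\]

\begin{theorem}\label{mthm}
Let $\mu$ be given by \eqref{selfaffine}. Put
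\begin{equation}\label{s0}
s_0:=-\frac{1}{\log m}\bigg(\theta\sum_{(i,j)\in G}p_{ij}\log p_{ij}+(1-\theta)\sum_{j\in G_y}q_j\log q_j\bigg),
\end{equation}
and for $r>0$ let $s_r$ be the unique positive solution of
\begin{equation}\label{sr}
m^{-\frac{rs_r}{s_r+r}}\bigg(\sum_{(i,j)\in G}p_{ij}^{\frac{s_r}{s_r+r}}\bigg)^{\theta}
\bigg(\sum_{j\in G_y}q_j^{\frac{s_r}{s_r+r}}\bigg)^{1-\theta}=1.
\end{equation}
Then, for every $r\geq0$,
\begin{equation}\label{main}
0<\underline{Q}_r^{s_r}(\mu)\leq\overline{Q}_r^{s_r}(\mu)<\infty.
\end{equation}
In particular, $D_r(\mu)$ exists and equals $s_r$.
\end{theorem}

\begin{remark}\label{known}
Kesseb\"ohmer and Zhu \cite[Theorem 1.1]{KZ} proved that $D_r(\mu)=s_r$. They obtained \eqref{main} when one of the following does not depend on $j\in G_y$:
\begin{enumerate}[(a)]
\item $\sum_i(p_{ij}/q_j)^{s_r/(s_r+r)}$, for $r>0$;
\item $\sum_i(p_{ij}/q_j)\log(p_{ij}/q_j)$, for $r=0$;
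\item $q_j$, for $r\geq0$.
\end{enumerate}
For $r=0$ they also imposed a separation hypothesis. Zhu \cite{Zhu:18} removed the row conditions for $r>0$. Zhu and Zou \cite{ZZ} removed them for $r=0$, assuming that the rectangles $f_{ij}([0,1]^2)$ are pairwise disjoint. Theorem \ref{mthm} contains these three results. To our knowledge, \eqref{main} for $r=0$ without separation is new.

For general measures, the upper and lower quantization dimensions are studied in \cite{KNZ} for $r>0$ and in \cite{KN} for $r=0$. Those dimension formulae leave a factor $N^{o(1)}$ in the error undetermined, so they do not give \eqref{main}.
\end{remark}

\begin{remark}
The proofs in \cite{KZ,Zhu:18,ZZ} work with \emph{antichains}, formed by the approximate squares at which a certain weight first drops below a threshold. This leads to two difficulties. To compare the error with a sum over an antichain, one separates the squares and bounds the number of points of an optimal set near each of them. To evaluate that sum, one must follow the way the squares are nested, which varies from row to row. Conditions (a)--(c) serve this second purpose in \cite{KZ}. In \cite{Zhu:18,ZZ} the antichain is moved to a product space, where its members may overlap, and much of the work goes into repairing the overlaps.

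We sum instead over \emph{all} squares, of all orders, on one side of the threshold. The error is naturally a sum over all orders (Lemma \ref{error}), and the threshold sums do not depend on the nesting, so there is nothing to repair (Lemma \ref{count}). An elementary count of neighbouring squares (Lemma \ref{near}) replaces both the separation argument and the analysis of optimal sets. Neither the super-additivity argument of \cite{KZ} nor a passage to subsequences is needed.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Approximate squares go back to \cite{Bed:84,Mc:84}, and weight thresholds were used by Graf and Luschgy \cite{GL:00,GL:04}. Squares of all orders with weight in a given window are counted in \cite{KZ}, at the level of exponential growth rates. The product measure on $G^{\mathbb{N}}\times G_y^{\mathbb{N}}$ in the proof of Lemma \ref{count} is due to Zhu \cite{Zhu:18}. The last step of that proof is Wald's identity, an antichain form of which appears in \cite{KZ,ZZ}. Such stopping arguments are standard for Tunstall and Khodak codes; see \cite{Jan}. Finally, Kesseb\"ohmer and Niemann \cite{KN} describe the dimensions of order zero, without separation, by the total mass of all dyadic cubes above a threshold. None of these results is assumed below.
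\end{remark}

\section{Preliminaries}

Fix $r\geq0$. The constants implicit in $\lesssim$, $\asymp$ and $O(1)$ depend only on $m$, $n$, $(p_{ij})$ and $r$. Since all norms on $\mathbb{R}^2$ are equivalent, we use the maximum norm. Projecting a point coordinatewise onto $[0,1]^2$ does not increase its distance to any point of that square, so we need only consider sets $\alpha\subset[0,1]^2$.

For $r>0$ the function $t\mapsto m^{-rt}(\sum p_{ij}^t)^\theta(\sum q_j^t)^{1-\theta}$ is continuous and strictly decreasing, exceeds $1$ at $t=0$, and is less than $1$ at $t=1$. Hence $s_r$ is well defined. Also $s_0>0$. Put
\[
\kappa:=\frac{s_r}{s_r+r},\qquad P:=\sum_{(i,j)\in G}p_{ij}^\kappa,\qquad Q:=\sum_{j\in G_y}q_j^\kappa .
\]
Raising \eqref{sr} to the power $1/\theta$ gives
\begin{equation}\label{PQ}
PQ^{1/\theta-1}=n^{r\kappa}.
\end{equation}
This holds for $r=0$ too, since then $\kappa=P=Q=1$.

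We index approximate squares by their width. For $k\geq0$ let $L(k):=\lfloor k/\theta\rfloor$, so that
\begin{equation}\label{L}
1\leq L(k+1)-L(k)\leq1+1/\theta,\qquad n^{-k}\leq m^{-L(k)}\leq mn^{-k}.
\end{equation}
Let $\Omega_k:=G^k\times G_y^{L(k)-k}$ be the set of \emph{words of order $k$}, and $\Omega^*:=\bigcup_{k\geq0}\Omega_k$. The \emph{approximate square} of
$\sigma=((i_1,j_1),\ldots,(i_k,j_k),j_{k+1},\ldots,j_{L(k)})\in\Omega_k$ is
\[
F_\sigma:=\bigg(\sum_{h=1}^k\frac{i_h}{n^h},\sum_{h=1}^{L(k)}\frac{j_h}{m^h}\bigg)+[0,n^{-k}]\times[0,m^{-L(k)}].
\]
Distinct words of order $k$ give distinct cells of a rectangular grid. The \emph{mass} and the \emph{weight} of $\sigma$ are
\[
\mu_\sigma:=\prod_{h=1}^kp_{i_hj_h}\prod_{h=k+1}^{L(k)}q_{j_h},\qquad w_\sigma:=n^{-kr}\mu_\sigma .
\]
The empty word has square $[0,1]^2$ and weight $1$.

For $k\geq1$, the \emph{parent} $\sigma^\flat\in\Omega_{k-1}$ of $\sigma$ retains the digits $i_1,\ldots,i_{k-1}$ and $j_1,\ldots,j_{L(k-1)}$. Then $F_\sigma\subset F_{\sigma^\flat}$ and
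\begin{equation}\label{decay}
\frac{w_\sigma}{w_{\sigma^\flat}}\leq\frac{\mu_\sigma}{\mu_{\sigma^\flat}}
=\frac{p_{i_kj_k}}{q_{j_k}}\prod_{h=L(k-1)+1}^{L(k)}q_{j_h}
\leq\lambda:=\max_{(i,j)\in G}\frac{p_{ij}}{q_j}\cdot\max_{j\in G_y}q_j .
\end{equation}
Both maxima are at most $1$, and they cannot both equal $1$ because $\card G\geq2$. Thus $\lambda<1$. In particular, for $\epsilon>0$ the following set is finite:
\[
\cH(\epsilon):=\{\sigma\in\Omega^*:w_\sigma\geq\epsilon\}.
\]

\subsection{On the error of a finite set}

Call $\sigma\in\Omega_k$ \emph{near} a point $a$ if $d(a,F_\sigma)<n^{-k}$. We use two properties of this notion.
\begin{itemize}
\item[(N1)] If $\sigma$ is near $a$, then so is $\sigma^\flat$.
\item[(N2)] The squares of the words of order $k$ near $a$ lie in a $3\times3$ block of the grid.
\end{itemize}
The first follows from $F_\sigma\subset F_{\sigma^\flat}$. The second holds because both sides of a cell have length at least $n^{-k}$. Let $\cN(\alpha)\subset\Omega^*$ be the set of words near some point of $\alpha$.

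\begin{lemma}\label{error}
For every non-empty finite set $\alpha\subset[0,1]^2$,
\begin{align*}
\int d(x,\alpha)^r\,d\mu(x)&\asymp\sum_{\sigma\notin\cN(\alpha)}w_\sigma&&\text{if }r>0,\\
\int\log d(x,\alpha)\,d\mu(x)&=-(\log n)\sum_{\sigma\in\cN(\alpha)}\mu_\sigma+O(1).
\end{align*}
\end{lemma}

\begin{proof}
Choose $(i_h,j_h)\in G$, $h\geq1$, independently with law $(p_{ij})$. The law of $X:=\sum_{h\geq1}(i_hn^{-h},j_hm^{-h})$ satisfies \eqref{selfaffine}, so it is $\mu$. Let $\sigma_k\in\Omega_k$ be the word with digits $i_1,\ldots,i_k$ and $j_1,\ldots,j_{L(k)}$. Then $X\in F_{\sigma_k}$, and $\Prob(\sigma_k=\sigma)=\mu_\sigma$ for $\sigma\in\Omega_k$.

Let $K\geq1$ be the number of $k\geq0$ with $\sigma_k\in\cN(\alpha)$. By (N1), $\sigma_k\in\cN(\alpha)$ exactly when $k<K$. Hence
\[
\sum_{\sigma\in\cN(\alpha)}\mu_\sigma=\E K,\qquad
\sum_{\sigma\notin\cN(\alpha)}w_\sigma=\E\sum_{k\geq K}n^{-kr}=\frac{\E\,n^{-Kr}}{1-n^{-r}}\quad(r>0).
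\]
The first sum is finite by (N2) and \eqref{decay}, so $K<\infty$ almost surely. Since $\sigma_K\notin\cN(\alpha)$, while $\sigma_{K-1}\in\cN(\alpha)$ and $F_{\sigma_{K-1}}$ has diameter at most $mn^{1-K}$,
\[
n^{-K}\leq d(X,\alpha)\leq(1+m)n^{1-K}.
\]
Take $r$th powers or logarithms, and then expectations.
\end{proof}

\subsection{On the squares near a finite set}

The next lemma shows that, as the threshold decreases geometrically, the number of words above it that are near $\alpha$ grows at most linearly.

\begin{lemma}\label{near}
For every finite set $\alpha$, every $\epsilon>0$ and every integer $h\geq1$,
\[
\card\big(\cN(\alpha)\cap\cH(\lambda^h\epsilon)\big)\leq25\card\cH(\epsilon)+9h\card\alpha .
\]
\end{lemma}

\begin{proof}
For $a\in\alpha$, let $k_a$ be the least order at which no word of $\cH(\epsilon)$ is near $a$. Suppose that $\sigma\in\cH(\lambda^h\epsilon)$ has order $k$ and is near $a$.

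If $k<k_a$, then some $\tau\in\cH(\epsilon)$ of order $k$ is near $a$. By (N2), $F_\sigma$ lies in the $5\times5$ block centred at $F_\tau$. Over all $a\in\alpha$ together, this gives at most $25\card\cH(\epsilon)$ words $\sigma$.

If $k\geq k_a$, then the ancestor of $\sigma$ of order $k_a$ is near $a$ by (N1), so its weight is less than $\epsilon$. By \eqref{decay}, $\lambda^h\epsilon\leq w_\sigma<\lambda^{k-k_a}\epsilon$, and so $k_a\leq k<k_a+h$. By (N2), this gives at most $9h$ words for each $a$.
\end{proof}

\section{Proof of Theorem \ref{mthm}}

The exponent $s_r$ enters through one further lemma.

\begin{lemma}\label{count}
The following hold for $0<\epsilon\leq1$.
\begin{enumerate}[(A)]
\item $\card\cH(\epsilon)\asymp\epsilon^{-\kappa}$.
\item If $r>0$, then $\sum_{\sigma\notin\cH(\epsilon)}w_\sigma\asymp\epsilon^{1-\kappa}$.
\item If $r=0$, then $(\log n)\sum_{\sigma\in\cH(\epsilon)}\mu_\sigma=s_0^{-1}\log(1/\epsilon)+O(1)$.
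\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u_1,u_2,\ldots\in G$ with law $(p_{ij}^\kappa/P)$ and $v_1,v_2,\ldots\in G_y$ with law $(q_j^\kappa/Q)$, all independently. Put
\[
\tau_k:=(u_1,\ldots,u_k,v_1,\ldots,v_{L(k)-k})\in\Omega_k,\qquad W_k:=w_{\tau_k}.
\]
The squares $F_{\tau_k}$ need not be nested, and we do not use them. By \eqref{PQ}, for every $\sigma\in\Omega_k$,
\begin{equation}\label{law}
\Prob(\tau_k=\sigma)=\mu_\sigma^\kappa P^{-k}Q^{k-L(k)}=w_\sigma^\kappa\,Q^{k/\theta-L(k)}\asymp w_\sigma^\kappa .
\end{equation}

By \eqref{L}, $\tau_k$ arises from $\tau_{k-1}$ by inserting $u_k$ and appending at most $1/\theta$ new letters $v_h$. The ratio $W_k/W_{k-1}$ is the product of $n^{-r}p_{u_k}$ and the corresponding factors $q_{v_h}$. These ratios are therefore independent, and they lie in the fixed interval
\[
\big[\,n^{-r}(\min p_{ij})^{1+1/\theta},\ \max p_{ij}\,\big]\subset(0,1).
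\]
Let $T:=\min\{k:W_k<\epsilon\}$. As $W_0=1$, this is a bounded random variable with $T\geq1$ and $W_{T-1}\asymp W_T\asymp\epsilon$. Moreover, $\tau_k\in\cH(\epsilon)$ exactly when $k<T$.

A sum whose terms decay at least geometrically away from the largest one is comparable to that term. So \eqref{law} gives
\[
\card\cH(\epsilon)\asymp\E\sum_{k<T}W_k^{-\kappa}\asymp\E\,W_{T-1}^{-\kappa}\asymp\epsilon^{-\kappa},
\]
which is (A). If $r>0$, then $\kappa<1$, and (B) follows in the same way:
\[
\sum_{\sigma\notin\cH(\epsilon)}w_\sigma\asymp\E\sum_{k\geq T}W_k^{1-\kappa}\asymp\E\,W_T^{1-\kappa}\asymp\epsilon^{1-\kappa}.
\]

Let $r=0$. Then $\Prob(\tau_k=\sigma)=\mu_\sigma$, so $\sum_{\sigma\in\cH(\epsilon)}\mu_\sigma=\E T$. Put $\xi_k:=\log(W_{k-1}/W_k)$ and $c_k:=\E\xi_k$. By \eqref{s0},
\begin{align*}
c_1+\cdots+c_k=-\E\log W_k&=-k\sum_{(i,j)\in G}p_{ij}\log p_{ij}-(L(k)-k)\sum_{j\in G_y}q_j\log q_j\\
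&=ks_0\log n+O(1).
\end{align*}
The event $\{T\geq k\}=\{W_{k-1}\geq\epsilon\}$ is independent of $\xi_k$. Therefore
\[
-\E\log W_T=\E\sum_{k=1}^T\xi_k=\sum_{k\geq1}c_k\,\Prob(T\geq k)=\E\sum_{k=1}^Tc_k=(s_0\log n)\,\E T+O(1).
\]
The left side is $\log(1/\epsilon)+O(1)$, which proves (C).
\end{proof}

\subsection{Proof of Theorem \ref{mthm}}

By Lemma \ref{count}(A), there is a constant $A\geq1$ with $A^{-1}\epsilon^{-\kappa}\leq\card\cH(\epsilon)\leq A\epsilon^{-\kappa}$ for all $\epsilon\in(0,1]$. Given an integer $N\geq A$, set $\epsilon:=(A/N)^{1/\kappa}$. Then
\begin{equation}\label{size}
\card\cH(\epsilon)\leq N,\qquad\card\cH(\lambda^h\epsilon)\geq A^{-2}\lambda^{-h\kappa}N\quad(h\geq1).
\end{equation}
We show that $e_{N,r}(\mu)\asymp N^{-1/s_r}$.

\emph{Upper bound.} Let $\beta$ be the set of centres of the squares $F_\sigma$ with $\sigma\in\cH(\epsilon)$. Then $1\leq\card\beta\leq N$ and $\cH(\epsilon)\subset\cN(\beta)$. For $r>0$, Lemmas \ref{error} and \ref{count}(B) give
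\[
e_{N,r}(\mu)^r\lesssim\sum_{\sigma\notin\cH(\epsilon)}w_\sigma\asymp\epsilon^{1-\kappa}\asymp N^{-r/s_r}.
\]
For $r=0$, Lemmas \ref{error} and \ref{count}(C) give
\[
\log e_{N,0}(\mu)\leq-(\log n)\sum_{\sigma\in\cH(\epsilon)}\mu_\sigma+O(1)=-s_0^{-1}\log N+O(1).
\]

\emph{Lower bound.} Let $\alpha\subset[0,1]^2$ be any set with $1\leq\card\alpha\leq N$. By Lemma \ref{near} and \eqref{size},
\begin{equation}\label{linear}
\card\big(\cN(\alpha)\cap\cH(\lambda^h\epsilon)\big)\leq(25+9h)N\qquad(h\geq1).
\end{equation}

\emph{Case 1: $r>0$.} Fix $h$, independently of $N$ and $\alpha$, with $A^{-2}\lambda^{-h\kappa}\geq26+9h$. By \eqref{size} and \eqref{linear}, at least $N$ words of $\cH(\lambda^h\epsilon)$ lie outside $\cN(\alpha)$. Lemma \ref{error} then gives
\[
\int d(x,\alpha)^r\,d\mu(x)\gtrsim N\lambda^h\epsilon\asymp N^{1-1/\kappa}=N^{-r/s_r}.
\]

\emph{Case 2: $r=0$.} Here $w_\sigma=\mu_\sigma$ and $N\epsilon=A$. Every word outside $\cH(\epsilon)$ satisfies $\lambda^h\epsilon\leq\mu_\sigma<\lambda^{h-1}\epsilon$ for some $h\geq1$. So, by \eqref{linear},
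\[
\sum_{\sigma\in\cN(\alpha)\setminus\cH(\epsilon)}\mu_\sigma\leq\sum_{h\geq1}(25+9h)N\lambda^{h-1}\epsilon=O(1).
\]
Lemmas \ref{error} and \ref{count}(C) now give
\[
\int\log d(x,\alpha)\,d\mu(x)\geq-(\log n)\sum_{\sigma\in\cH(\epsilon)}\mu_\sigma-O(1)=-s_0^{-1}\log N-O(1).
\]

In both cases, taking the infimum over $\alpha$ yields $e_{N,r}(\mu)\gtrsim N^{-1/s_r}$. This proves \eqref{main}, and $D_r(\mu)=s_r$ follows on taking logarithms.\qed

\subsection{Concluding remarks and examples}

\begin{remark}
The proof is constructive: the set $\beta$ of centres attains $e_{N,r}(\mu)$ up to a factor independent of $N$. It also covers the case $m=n$ and carpets with a single row or column, which are set aside in \cite[Section 2]{KZ}.
\end{remark}

We close with a measure whose geometric mean error is not determined up to constants by the results in Remark \ref{known}.

\begin{example}
Take $m=2$, $n=4$ and $G=\{(0,0),(1,0),(0,1)\}$, with all $p_{ij}=1/3$. Then $\theta=1/2$, $q_0=2/3$ and $q_1=1/3$. The quantity in (b) equals $-\log2$ for $j=0$ and $0$ for $j=1$. Thus both (b) and (c) fail. The rectangles $f_{ij}([0,1]^2)$ touch, so the hypothesis of \cite{ZZ} fails as well. Theorem \ref{mthm} gives
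\[
e_{N,0}(\mu)\asymp N^{-1/s_0},\qquad s_0=\frac{\log3}{\log2}-\frac13 .
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{Bed:84} T. Bedford, \emph{Crinkly curves, Markov partitions and box dimensions in self-similar sets}, Ph.D. thesis, University of Warwick, 1984.

\bibitem{GL:00} S. Graf and H. Luschgy, \emph{Foundations of quantization for probability distributions}, Lecture Notes in Math. 1730, Springer, 2000.

\bibitem{GL:04} S. Graf and H. Luschgy, Quantization for probability measures with respect to the geometric mean error, \emph{Math. Proc. Cambridge Philos. Soc.} 136 (2004), 687--717.

\bibitem{Hut:81} J. E. Hutchinson, Fractals and self-similarity, \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem{Jan} S. Janson, Renewal theory in analysis of tries and strings: extended abstract, \emph{DMTCS Proc.} AM (2010), 415--426.

\bibitem{KN} M. Kesseb\"ohmer and A. Niemann, Geometric mean quantization via adaptive approximation, preprint (2026), arXiv:2609.26950.

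\bibitem{KNZ} M. Kesseb\"ohmer, A. Niemann and S. Zhu, Quantization dimensions of compactly supported probability measures via R\'enyi dimensions, \emph{Trans. Amer. Math. Soc.} 376 (2023); arXiv:2205.15776.

\bibitem{KZ} M. Kesseb\"ohmer and S. Zhu, On the quantization for self-affine measures on Bedford-McMullen carpets, \emph{Math. Z.} 283 (2016), 39--58; arXiv:1312.3289.

\bibitem{Mc:84} C. McMullen, The Hausdorff dimension of general Sierpi\'nski carpets, \emph{Nagoya Math. J.} 96 (1984), 1--9.

\bibitem{Zhu:18} S. Zhu, Asymptotic order of the quantization errors for a class of self-affine measures, \emph{Proc. Amer. Math. Soc.} 146 (2018); preprint version arXiv:1604.05491.

\bibitem{ZZ} S. Zhu and S. Zou, Asymptotic order of the geometric mean error for self-affine measures on Bedford-McMullen carpets, preprint (2019), arXiv:1902.11144.

\end{thebibliography}

\end{document}
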